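\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[colorlinks=true,allcolors=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\bbS}{\mathbb S}
\newcommand{\E}{\mathbb E}
\newcommand{\calE}{\mathcal E}
\newcommand{\calF}{\mathcal F}
\newcommand{\calI}{\mathcal I}
\newcommand{\sfP}{\mathsf P}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\divr}{div}

\begin{document}

\title{The phase diagram of the McKean--Vlasov equation on a high-dimensional sphere}
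\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the minimizers of the McKean--Vlasov free energy on $\bbS^{n-1}$ for large finite $n$ and inverse temperatures of order $n$. For a smooth rotationally symmetric kernel of arbitrary sign we locate the transition point and, apart from a borderline case, decide whether the transition is continuous. For kernels which are even or favour alignment we prove that all minimizers are exactly axially symmetric. Their number and the subsequent phase transitions are governed by an explicit function of one variable. For the noisy transformer model we prove that the clustered minimizer is unique up to rotation outside a bounded set of parameters. In particular, above a fixed dimension this model has exactly one phase transition, whatever the attention parameter. We also treat the Onsager model and a model of opinion dynamics.
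\end{abstract}

\tableofcontents

\section{Introduction}

Mean-field models of rod-like molecules \cite{FS,Vo}, of self-propelled agents \cite{DFL} and of tokens in a transformer \cite{GLPR} lead to the same equation on the unit sphere $\bbS^{n-1}\subset\R^n$:
\begin{equation}\label{eq:mv}
\gamma^{-1}\Delta\rho+\divr(\rho\,\nabla W*\rho)=0,\qquad (W*\rho)(x)=\int W(x\cdot y)\,d\rho(y).
\end{equation}
Here $\gamma>0$ is the inverse temperature and $W\in C[-1,1]$ is the interaction kernel. We identify a probability measure with its density relative to the uniform probability measure $\sigma$. The equilibrium phases are the global minimizers of the free energy
\[
\calF_\gamma(\rho)=\gamma^{-1}\calE(\rho)+\calI(\rho),\qquad
\calE(\rho)=\int\rho\log\rho\,d\sigma,\qquad \calI(\rho)=\frac12\int W*\rho\,d\rho .
\]
Minimizers exist and solve \eqref{eq:mv} in its Gibbs form
\begin{equation}\label{eq:gibbs}
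\rho=Z^{-1}e^{-\gamma W*\rho},
\end{equation}
see \cite[Section 2]{SS} and \cite{CP}. The \emph{transition point} $\gamma_c\in(0,\infty]$ is the supremum of those $\gamma$ for which $\sigma$ is a minimizer. Below $\gamma_c$ it is the only one. The transition is \emph{continuous} if $\sigma$ is also the only minimizer at $\gamma_c$, and \emph{discontinuous} otherwise. For fixed $n$ and bounded $\gamma$ the solutions of \eqref{eq:gibbs} are bounded and equicontinuous. Hence, at a continuous transition, the minimizers converge uniformly to $\sigma$ as $\gamma\downarrow\gamma_c$, and our definition agrees with that of \cite{CP,SS}.

Shalova and Schlichting \cite{SS} constructed branches of solutions bifurcating from $\sigma$ and found a sufficient condition for a discontinuous transition. An analysis near $\sigma$ leaves the main features of the phase diagram open. It does not locate a discontinuous transition. Nor does it tell what the ordered phase is, whether it is unique, or whether further transitions follow.

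We answer these questions in high dimension, the regime in which transformers operate. The relevant scale is $\gamma=gn$. On this scale the free energy converges to a functional of point configurations in the unit ball. Such a limit does not by itself give symmetry, uniqueness or the type of the transition in any finite dimension. Most of our work goes into proving that these properties hold exactly once $n$ is large.

\subsection{Main results}

We call a kernel \emph{admissible} if $W\in C[-1,1]\cap C^\infty(-1,1)$ and $(1-z^2)^kW^{(k)}(z)$ is bounded for every $k$. Throughout, $\ell(q)=-\log(1-q)$.

\paragraph{Arbitrary kernels.}
Let $\nu$ range over the finitely supported probability measures on the open unit ball of $\R^k$, with $k$ arbitrary. Define
\begin{align}
\sfP(K)&=\frac12\inf_\nu\Bigl\{\int\ell(|h|^2)\,d\nu(h)-\iint K(h\cdot h')\,d\nu(h)d\nu(h')\Bigr\},\notag\\
g_c(W)&=\inf_\nu\frac{\int\ell(|h|^2)\,d\nu(h)}{\bigl(W(0)-\iint W(h\cdot h')\,d\nu(h)d\nu(h')\bigr)_+},
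\qquad g_\sharp=\frac1{(-W'(0))_+},\label{eq:gc}
\end{align}
where a quotient with zero denominator is $+\infty$. Since $|W(z)-W(0)|\le C|z|$, we have $g_c>0$. Dirac masses near the origin show that $g_c\le g_\sharp$. The number $g_\sharp$ is the rescaled point of linear stability (Remark~\ref{rem:sharp}).

\begin{theorem}[Transition point]\label{th:transition}
Let $W$ be admissible.
\begin{enumerate}
\item[(i)] As $n\to\infty$ we have $g\min\calF_{gn}\to\sfP(-gW)$ for every $g>0$, and $\gamma_c/n\to g_c(W)$.
\item[(ii)] If $g_c(W)<g_\sharp$, the transition is discontinuous for all large $n$.
\item[(iii)] If $g_c(W-\eps z^2)=g_\sharp<\infty$ for some $\eps>0$, the transition is continuous for all large $n$.
\end{enumerate}
\end{theorem}

The function $s\mapsto g_c(W+sz^2)$ is nondecreasing, while $g_\sharp$ does not depend on $s$. So, among the kernels with $g_c<\infty$, the theorem decides the type of the transition for all but at most one kernel on each line $W+\R z^2$.

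\paragraph{Polar and nematic kernels.}
We call $W$ \emph{polar} if $W(z)<W(-z)$ for $0<z<1$, and \emph{nematic} if it is even. Neither monotonicity nor positive definiteness is required. The \emph{order parameter} of $\rho$ is $|\int x\,d\rho|^2$ for a polar kernel, and the largest eigenvalue of $M(\rho)=\int x\otimes x\,d\rho$ for a nematic one. Put
\[
f_g(q)=\tfrac12\bigl(\ell(q)+gW(q)\bigr),\qquad 0\le q<1 .
\]
A minimum point $q$ of $f_g$ is \emph{nondegenerate} if $q>0$ and $f_g''(q)>0$, or if $q=0$ and $f_g'(0)>0$.

\begin{theorem}[Ordered phases]\label{th:phases}
Let $W$ be admissible and either polar or nematic. Then $\sfP(-gW)=\min f_g$ and
\begin{equation}\label{eq:gc-scalar}
g_c(W)=\inf_{0<q<1}\frac{\ell(q)}{(W(0)-W(q))_+}.
\end{equation}
\begin{enumerate}
\item[(i)] For every $\bar g$ there is $n_0$ such that, for $n\ge n_0$ and $\gamma\le\bar gn$, each minimizer of $\calF_\gamma$ is axially symmetric and is determined up to rotation by its order parameter. If $n\to\infty$ and $\gamma/n\to g>0$, the order parameters accumulate only at minimum points of $f_g$.
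\item[(ii)] Suppose $f_{g_0}$ has exactly one minimum point, which is nondegenerate. Then there is $\delta>0$ such that, for large $n$ and $|\gamma/n-g_0|<\delta$, the minimizer is unique up to rotation and depends analytically on $\gamma$.
\item[(iii)] Suppose $f_{g_0}$ has exactly two minimum points, both nondegenerate. Then the conclusion of (ii) holds except at exactly one value $\gamma=g_0n+o(n)$, at which there are two minimizers up to rotation.
\end{enumerate}
\end{theorem}

\paragraph{Noisy transformers.}
For $W_\beta(z)=-e^{\beta z}/\beta$ we remove the restriction on $\gamma/n$ and obtain a result that is uniform in $\beta$. In particular, $\beta$ may depend on $n$ in any way.

\begin{theorem}[Uniqueness of the cluster]\label{th:transformer}
There is an absolute constant $C_0$ such that the following holds for $W=W_\beta$, $n\ge2$ and $\beta,\gamma>0$.
\begin{enumerate}
\item[(i)] If $n+\beta+\gamma\ge C_0$, then up to rotation $\calF_\gamma$ has at most one minimizer other than $\sigma$.
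\item[(ii)] If $n+\beta\ge C_0$, this minimizer depends analytically on $\gamma\in(\gamma_c,\infty)$. Thus $\gamma_c$ is the only point at which $\gamma\mapsto\min\calF_\gamma$ is not analytic.
\item[(iii)] As $n+\beta\to\infty$,
\[
\gamma_c=(1+o(1))\,(n-1)\inf_{0<q<1}\frac{\beta\,\ell(q)}{e^{\beta q}-1}.
\]
\end{enumerate}
\end{theorem}

The constants $n_0$ and $C_0$ come from compactness arguments and are not explicit. Uniqueness in the remaining bounded region $n+\beta+\gamma<C_0$ is not proved here. All three theorems concern global minimizers.

\subsection{Literature review}

\paragraph{Bifurcations and phase transitions.}
Continuous and discontinuous transitions on the torus were studied in \cite{CP,CGPS}, and on the sphere in \cite{SS}. For the noisy transformer on the circle, both types were found in \cite{BBR}. The closest results to ours are those of Mun and Rosenzweig, who determined the exact range of $\beta$ in which its transition is continuous, first on the circle \cite{MR1} and then in every dimension \cite{MR2}. In the discontinuous range, \cite{MR2} gives formal predictions for the threshold and leaves their justification and the structure of the minimizers open. Uniqueness of the minimizing orbit is the hypothesis under which Banerjee \cite{Ban} proves uniform-in-time propagation of chaos modulo rotations, in the basin of that orbit on the circle. Theorem~\ref{th:transformer} verifies this hypothesis for the transformer kernel when $\beta$ is large and $\gamma\ne\gamma_c$.

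\paragraph{Symmetry and uniqueness.}
For the dipolar and Maier--Saupe kernels, \eqref{eq:gibbs} has finitely many unknowns and its solutions can be classified \cite{FS,LZZ,DFL}. For strictly monotone kernels, symmetry of minimizers follows from the polarization method of Baernstein and Taylor \cite{BT}, which we use in Section~\ref{sec:transformer}. This method does not give uniqueness of the profile. Symmetry cannot hold for all solutions: Ball \cite{Ball} constructed critical points without an axis for many kernels, including Onsager's.

\paragraph{High dimension.}
Sending the number of spin components to infinity is a classical device in physics \cite{St}, and the entropy $\ell(q)/2$ is familiar from spherical spin models. The device has been applied to nonlinear spin interactions \cite{CaPe} and to liquid crystals \cite{CFP}. Our passage from the limit to finite $n$ uses the Bakry--\'Emery criterion \cite{BGL,KM}, Laplace's method and the implicit function theorem.

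\section{Limit of high dimension}\label{sec:limit}

In Sections~\ref{sec:limit}--\ref{sec:transitions}, limits are taken along an arbitrary sequence of dimensions $n\to\infty$, and constants $c,C>0$ do not depend on $n$. We fix admissible kernels $K_n\to K$, meaning that $(1-z^2)^k(K_n-K)^{(k)}\to0$ uniformly for every $k\ge0$. We write
\[
G_n(\rho)=\frac1n\calE(\rho)-\frac12\int K_n*\rho\,d\rho,\qquad f_K(q)=\frac12\bigl(\ell(q)-K(q)\bigr).
\]
If $K_n=-\gamma W/n$, then $G_n=(\gamma/n)\calF_\gamma$, and \eqref{eq:gibbs} reads $\rho=Z^{-1}e^{nK_n*\rho}$. We call solutions of this equation \emph{stationary}.

\subsection{The variational formula}

The interaction is essentially determined by a few directions in $\R^n$, and the entropy controls the mass in those directions.

\begin{lemma}\label{lem:projection}
Let $n$ be large and $L=2\lfloor\sqrt n\rfloor$. Let $\Pi$ be the projection onto the span of $L$ leading eigenvectors of $M(\rho)$. For independent $x,y$ with law $\rho$, put $h=\Pi x$ and $h'=\Pi y$. Then
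\[
\calE(\rho)\ge\frac{n-L-2}{2}\,\E\,\ell(|h|^2)-\frac L2\log n,
\]
\[
\sup_{|v|\le1}\E\,(v\cdot(x-h))^2\le\frac1L,\qquad \E\,(x\cdot y-h\cdot h')^2\le\frac1L .
\]
In particular, $\calE(\rho_n)/n\to0$ implies that the operator norm $\|M(\rho_n)\|$ tends to zero.
\end{lemma}

\begin{proof}
Under $\sigma$, the variable $|\Pi x|^2$ has the law $\mathrm{Beta}(L/2,(n-L)/2)$. For $F=\frac{n-L-2}2\ell(|\Pi x|^2)$ this gives
\[
\int e^F d\sigma=\frac{\Gamma(n/2)}{\Gamma(L/2+1)\Gamma((n-L)/2)}\le n^{L/2}.
\]
The first claim follows from $\calE(\rho)\ge\int Fd\rho-\log\int e^Fd\sigma$. Since $M(\rho)$ has trace one, its remaining eigenvalues are at most $1/L$, which is the second claim. The third follows from $x\cdot y-h\cdot h'=(x-h)\cdot y$. Finally, $\|M(\rho)\|\le\E|h|^2\le\E\,\ell(|h|^2)$.
\end{proof}

\begin{proposition}\label{prop:limit}
We have $\min G_n\to\sfP(K)$. If $h,h'$ are associated with minimizers $\rho_n$ of $G_n$, then also $\frac12\E[\ell(|h|^2)-K(h\cdot h')]\to\sfP(K)$.
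\end{proposition}

\begin{proof}
Comparison with $\sigma$ gives $\calE(\rho_n)\le Cn$, so $\E\,\ell(|h|^2)$ is bounded. By Lemma~\ref{lem:projection} and the uniform continuity of $K$,
\[
G_n(\rho_n)+o(1)\ge\tfrac12\E\bigl[\ell(|h|^2)-K(h\cdot h')\bigr]\ge\sfP(K).
\]
For the second inequality, approximate the law of $h$ by empirical measures and use the law of large numbers.

Conversely, fix $\nu=\sum_i\nu_i\delta_{h_i}$ in $\R^k\subset\R^n$, and let $\sigma_i$ be $\sigma$ conditioned on $\{x\cdot h_i\ge|h_i|^2\}$. A coordinate of $x$ has density proportional to $(1-t^2)^{(n-3)/2}$ under $\sigma$. Therefore
\[
\frac1n\calE(\sigma_i)\to\frac12\ell(|h_i|^2),\qquad \sup_{|v|\le1}\int(v\cdot(x-h_i))^2d\sigma_i\to0 .
\]
It follows that $x\cdot y\to h_i\cdot h_j$ in probability under $\sigma_i\otimes\sigma_j$. By convexity of $\calE$, the competitors $\sum_i\nu_i\sigma_i$ give $\limsup\min G_n\le\sfP(K)$.
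\end{proof}

\subsection{Clusters}

The local analysis will apply to the following sequences.

\begin{definition}[Cluster]\label{def:cluster}
Let $m\in[0,1)$, and assume that one of the following holds.
\begin{enumerate}
\item[(P)] Either $m=0$, or $-K$ is polar and $m^2$ minimizes $f_K$. We put $\psi(t)=t$ and $\rho^+=\rho$.
\item[(N)] All $K_n$ are even, $m>0$, and $m^2$ minimizes $f_K$. We put $\psi(t)=t^2/2$, and $\rho^+$ denotes $\rho$ conditioned on $\{x_1>0\}$.
\end{enumerate}
A sequence of stationary states $\rho_n$ is a \emph{cluster at $m$} if
\begin{equation}\label{eq:cluster}
\sup_{|v|\le1}\int(v\cdot x-mv_1)^2d\rho_n^+\to0\qquad\text{and}\qquad\int\psi'(x_1)\,x\,d\rho_n\in[0,\infty)\,e_1 .
\end{equation}
\end{definition}

The second condition fixes the axis. In case (N), stationary states are even because $K_n*\rho_n$ is even. For any kernel, stationary states with $\|M(\rho_n)\|\to0$ form a cluster at $0$ after rotation.

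\begin{proposition}\label{prop:cluster}
Suppose that $-K$ is polar or that all $K_n$ are even. Then $\sfP(K)=\min f_K$. After rotation, every sequence of minimizers of $G_n$ has a subsequence which is a cluster at some $m$ such that $m^2$ minimizes $f_K$.
\end{proposition}

\begin{proof}
Along a subsequence, $(|h|,|h'|,h\cdot h')$ converges in law to some $(a,a',z)$, where $a,a'$ are independent with the same law and $|z|\le aa'$. By Proposition~\ref{prop:limit}, lower semicontinuity, and the use of Dirac masses in the definition of $\sfP$,
\[
\E\bigl[\tfrac12\ell(a^2)+\tfrac12\ell(a'^2)-K(z)\bigr]\le2\sfP(K)\le2\min f_K .
\]
In particular $a<1$ almost surely. Since $(1-aa')^2-(1-a^2)(1-a'^2)=(a-a')^2$, we have
\begin{equation}\label{eq:amgm}
\tfrac12\ell(a^2)+\tfrac12\ell(a'^2)\ge\ell(aa'),\qquad\text{with equality only if }a=a'.
\end{equation}
Moreover, $\ell(aa')-K(z)\ge\ell(|z|)-K(|z|)\ge2\min f_K$. Hence all these inequalities are equalities almost surely. By independence, $a=a'=m$ is constant. Also $|z|=m^2$ minimizes $f_K$, and $z=m^2$ in the polar case.

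Thus $\E|h-h'|^2\to0$ in the polar case and $\E\min_\pm|h\pm h'|^2\to0$ in the even case. Fix a suitable value of $h'$ and rotate it into the direction $e_1$. We obtain $\E|h-me_1|^2\to0$, respectively $\E\min_\pm|h\pm me_1|^2\to0$. Together with Lemma~\ref{lem:projection}, this gives the first condition in \eqref{eq:cluster}.

For the second condition, replace $e_1$ by the direction of $\int x\,d\rho_n$ in case (P), and by a leading eigenvector of $M(\rho_n)$ in case (N). If $m>0$, this moves the axis by $o(1)$, because $\int x\,d\rho_n=me_1+o(1)$, respectively $M(\rho_n)=m^2e_1\otimes e_1+o(1)$. If $m=0$, the first condition does not involve the axis.
\end{proof}

\begin{remark}
Some condition on the kernel is needed here. For $W=z-z^2$, the function $f_g$ is minimized at $0$ for every $g$. However, $\nu=\frac12(\delta_h+\delta_{-h})$ shows that $g_c<\infty$.
\end{remark}

\section{Axial symmetry}\label{sec:symmetry}

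In this section and the next, $K$ and $m$ satisfy (P) or (N). We first show that a cluster fluctuates on the scale $n^{-1/2}$. We then use this to show that rotations about its axis do not change it.

\subsection{Concentration}

\begin{lemma}\label{lem:V}
The function $V(t)=K(mt)-\frac12\ell(t^2)$ attains its maximum only at $m$ in case (P), and only at $\pm m$ in case (N). Moreover, $V''(m)<0$.
\end{lemma}

\begin{proof}
This is clear for $m=0$. Otherwise, \eqref{eq:amgm} gives
\[
V(t)\le-2f_K(m|t|)+\tfrac12\ell(m^2)\le V(m).
\]
Equality requires $|t|=m$ and $K(mt)=K(m|t|)$. With $q=m^2$, the inequality $f_K''(q)\ge0$ yields $V''(m)=qK''(q)-(1+q)(1-q)^{-2}\le-(1-q)^{-2}$.
\end{proof}

Fix a closed interval $I\subset(-1,1)$ centred at $m$ on which $V''\le-c$. In case (N) we take $I\subset(0,1)$. For a cluster $\rho_n$, we regard $U_n(x)=\int K_n(x\cdot y)\,d\rho_n(y)$ as a function on the closed unit ball of $\R^n$. Derivatives are measured in operator norm.

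\begin{lemma}\label{lem:potential}
For every fixed $k\ge0$, the $k$-th derivative of $U_n(x)-K(mx_1)$ tends to zero uniformly on the ball.
\end{lemma}

\begin{proof}
Stationarity gives $\rho_n\le e^{Cn}$. Let $\chi\in C_c^\infty(-1,1)$ be even and equal to one on $[-1+\eps,1-\eps]$, where $\eps<1-m$. By admissibility,
\begin{equation}\label{eq:tail}
\sup_{|x|\le1}\int\bigl|(K_n-\chi K_n)^{(k)}(x\cdot y)\bigr|^2d\rho_n(y)\le C_ke^{Cn}\sqrt n\,(2\eps)^{\frac{n-3}2-2k}\le e^{-n}
\end{equation}
for large $n$, once $\eps$ is fixed small enough. For $|x|<1$ and $|v|=1$,
\[
D^kU_n(x)[v,\dots,v]=\int K_n^{(k)}(x\cdot y)(v\cdot y)^k\,d\rho_n^+(y).
\]
By uniform integrability, this extends continuously to $|x|=1$. By \eqref{eq:tail}, replacing $K_n$ by $\chi K_n$ causes an error $o(1)$. The integrand then becomes a uniformly Lipschitz function of $(x\cdot y,v\cdot y)$. By \eqref{eq:cluster}, the integral equals $K^{(k)}(mx_1)(mv_1)^k+o(1)$, uniformly in $x$ and $v$.
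\end{proof}

We use the Bakry--\'Emery criterion in the following form \cite{BGL,KM}. Consider a compact connected Riemannian manifold with convex or empty boundary, and a probability measure with density proportional to $e^{-\Psi}$. Then
\begin{equation}\label{eq:BE}
\mathrm{Ric}+\nabla^2\Psi\ge\kappa>0\quad\Longrightarrow\quad\Var F\le\kappa^{-1}\,\E|\nabla F|^2\quad\text{for all Lipschitz }F.
\end{equation}

\begin{lemma}\label{lem:concentration}
If $\rho_n$ is a cluster, every $1$-Lipschitz function $F$ on the unit ball satisfies
\[
\Bigl\|F-\int F\,d\rho_n^+\Bigr\|_{L^4(\rho_n^+)}\le Cn^{-1/2}.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:potential}, the density of $x_1$ is proportional to $e^{n(V(t)+o(1))}(1-t^2)^{-3/2}$. By Lemma~\ref{lem:V}, $\rho_n^+\{x_1\notin I\}\le e^{-cn}$. Since $\osc F\le2$, we may condition on $x_1\in I$.

Write $x=(t,\sqrt{1-t^2}\,\omega)$ and give $I\times\bbS^{n-2}$ the \emph{product} metric. Its boundary is totally geodesic. Along unit-speed geodesics, the first two derivatives of $x$ are bounded independently of $n$. By Lemma~\ref{lem:potential}, the conditioned measure therefore has potential $\Psi=-nV(t)+o(n)$ in $C^2$. The Hessian of $-nV$ is at least $cn$ in the direction $t$, and the Ricci curvature is $n-3$ in the directions of $\omega$. So \eqref{eq:BE} holds with $\kappa=c'n$. Apply it first to $F$ and then to $(F-\E F)^2$.
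\end{proof}

\subsection{Main result}

\begin{proposition}\label{prop:symmetry}
If $\rho_n$ is a cluster, then for large $n$ the density $\rho_n$ depends only on $x_1$.
\end{proposition}

\begin{proof}
Let $\Omega$ be an antisymmetric matrix with $\Omega e_1=0$, and put $\phi(x)=\Omega x\cdot\nabla U_n(x)$. We show that $\phi=0$ for all $n$ above a threshold independent of $\Omega$. Integration by parts gives
\[
n\int\Theta\,\phi\,d\rho_n=-\int\Omega y\cdot\nabla\Theta\,d\rho_n
\]
for smooth $\Theta$. By the second condition in \eqref{eq:cluster}, $\phi$ is therefore orthogonal in $L^2(\rho_n)$ to all functions
\begin{equation}\label{eq:orth}
y\mapsto\alpha+\psi'(y_1)\,w\cdot y,\qquad\alpha\in\R,\ w\in\R^n .
\end{equation}
Next, differentiate $U_n(e^{s\Omega}x)=\int K_n(x\cdot y)\rho_n(e^{s\Omega}y)\,d\sigma(y)$ at $s=0$, and then in $x$. For $|x|<1$ and $|v|=1$ we obtain
\begin{equation}\label{eq:rot}
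v\cdot\nabla\phi(x)=n\int K_n'(x\cdot y)\,(v\cdot y)\,\phi(y)\,d\rho_n(y).
\end{equation}

Let $\Theta(y)=(\chi K_n)'(x\cdot y)\,(v\cdot y)$ and $b=\int y\,d\rho_n^+$. Choose $\alpha,w$ so that the function \eqref{eq:orth} has the same value and gradient at $b$ as $\Theta$. In case (P), $w=\nabla\Theta(b)$. In case (N), we solve $b_1w+(w\cdot b)e_1=\nabla\Theta(b)$, which gives $w\cdot b=b\cdot\nabla\Theta(b)/(2b_1)$, where $b_1\to m>0$. In both cases $|w|\le C$. By Taylor's formula, the difference $R$ of the two functions satisfies
\[
|R(y)|\le C\sum_{\xi\in\{x,v,w,e_1\}}\bigl(\xi\cdot(y-b)\bigr)^2 .
\]
Lemma~\ref{lem:concentration} gives $\|R\|_{L^2(\rho_n^+)}\le C/n$. In case (N), both $R$ and $\phi$ are even, so we may use $\rho_n$ and $\rho_n^+$ interchangeably. Combining \eqref{eq:rot}, \eqref{eq:tail} and the orthogonality to \eqref{eq:orth}, we find
\[
\|\nabla\phi\|_\infty\le C\|\phi\|_{L^2(\rho_n)}\le Cn^{-1/2}\|\nabla\phi\|_\infty .
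\]
The last step is Lemma~\ref{lem:concentration} for the mean-zero function $\phi$. The constant does not depend on $\Omega$. Hence, for large $n$, the potential $U_n$ is invariant under all rotations fixing $e_1$, and so is $\rho_n$.
\end{proof}

\section{Reduction to one variable}\label{sec:reduction}

We now place all clusters at $m$ on a single curve, along which the free energy converges together with its derivatives.

\subsection{Background on Laplace's method}

Let $X$ be the Banach space of continuous functions on $[-1,1]$ which are $C^{10}$ on $I$ and, in case (N), even. Put $u_*(t)=K(mt)$. For $u\in X$ close to $u_*$, the function $V_u(t)=u(t)-\frac12\ell(t^2)$ has a unique maximum point $a(u)$ in $I$. The law of $x_1$ under the density $Z^{-1}e^{nu(x_1)}$ is the probability measure
\[
\mu_{n,u}(dt)\propto e^{nV_u(t)}(1-t^2)^{-3/2}dt .
\]
The following version of Laplace's method is proved in Appendix~\ref{app:laplace}.

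\begin{lemma}\label{lem:laplace}
On a ball around $u_*$, the maps $u\mapsto\mu_{n,u}\in X^*$ converge in $C^5$ to $u\mapsto\delta_{a(u)}$.
\end{lemma}

For axially symmetric states, stationarity means $u=T_n(u)$, where
\[
T_n(u)(t)=\int k_n(t,s)\,\mu_{n,u}(ds),\qquad k_n(t,s)=\E\,K_n\bigl(ts+\sqrt{(1-t^2)(1-s^2)}\,\omega_1\bigr),
\]
and $\omega$ is uniform on $\bbS^{n-2}$. We call such a state \emph{nondegenerate} if $\mathrm{id}-DT_n(u)$ is injective on $C[-1,1]$. Since $DT_n(u)$ is compact, the analytic implicit function theorem then applies. In particular, suppose that on an open interval of $\gamma$ the minimizer is unique up to rotation, axially symmetric and nondegenerate. Suitably oriented, it is continuous in $\gamma$ by compactness, and hence analytic in $\gamma$.

\subsection{Main result}

\begin{proposition}\label{prop:reduction}
There are an interval $J$, which is a neighbourhood of $m^2$ in $[0,1)$, and for large $n$ a family of densities $(\rho_{n,q})_{q\in J}$ with the following properties.
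\begin{enumerate}
\item[(i)] The density $\rho_{n,q}$ depends only on $x_1$. We have $(\int x_1\,d\rho_{n,q})^2=q$ in case (P) and $\int x_1^2\,d\rho_{n,q}=q$ in case (N). If $m=0$, then $\rho_{n,0}=\sigma$.
\item[(ii)] The functions $F_n(q)=G_n(\rho_{n,q})$ converge to $f_K$ in $C^3(J)$.
\item[(iii)] Every cluster at $m$ satisfies $\rho_n=\rho_{n,q_n}$ for large $n$, with $q_n\to m^2$. If $q_n>0$ and $F_n''(q_n)\ne0$, then $\rho_n$ is nondegenerate.
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Convergence of $T_n$.} By the Cauchy--Schwarz inequality, the argument $z$ of $K_n$ in the definition of $k_n$ satisfies
\[
1-z^2\ge\max(1-t^2,1-s^2)\,(1-\omega_1^2).
\]
Each fixed negative moment of $1-\omega_1^2$ is bounded for large $n$, and $\omega_1\to0$ in probability. By admissibility, $k_n(t,s)\to K(ts)$ uniformly. The same holds for any fixed derivative, as long as each differentiated variable lies in $I$. Thus the operators $X^*\to X$ with kernels $k_n$ converge in norm. By Lemma~\ref{lem:laplace}, $T_n$ converges in $C^5$ near $u_*$ to the map $T(u)(t)=K(a(u)t)$.

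\smallskip\noindent
\textbf{The curve.} We prescribe the mean of $\psi$ and introduce a Lagrange multiplier $\eta$. Define
\[
\Phi_n(u,\eta,b)=\Bigl(u-T_n(u)-\eta\psi,\ \int\psi\,d\mu_{n,u}-\psi(b)\Bigr)\in X\times\R .
\]
These maps converge in $C^5$ to $\Phi=\bigl(u-T(u)-\eta\psi,\ \psi(a(u))-\psi(b)\bigr)$, which vanishes at $(u_*,0,m)$. Its derivative in $(u,\eta)$ at this point is
\[
(v,\zeta)\mapsto\bigl(v-tK'(mt)\,Da[v]-\zeta\psi,\ \psi'(m)\,Da[v]\bigr),\qquad Da[v]=-\frac{v'(m)}{V''(m)}.
\]
This map is invertible because $\psi'(m)\ne0$. Indeed, the second component determines $Da[v]$, the first then determines $v-\zeta\psi$, and the known value of $v'(m)$ determines $\zeta$.

By the implicit function theorem, the zeros of $\Phi_n$ in a fixed neighbourhood of $(u_*,0,m)$ form a curve $b\mapsto(u_{n,b},\eta_n(b))$, which converges in $C^5$ to the corresponding curve for $\Phi$. On the limit curve, $a(u)=b$ and $u=K(b\,\cdot)+\eta\psi$. The condition $V_u'(b)=0$ then gives
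\[
\eta(b)\psi'(b)=\frac b{1-b^2}-bK'(b^2)=\frac d{db}f_K(b^2).
\]
Let $\tilde\rho_{n,b}\propto e^{nu_{n,b}(x_1)}$ and $\rho_{n,q}=\tilde\rho_{n,\sqrt q}$. If $m=0$, local uniqueness shows that $\tilde\rho_{n,0}=\sigma$ and that $\tilde\rho_{n,-b}$ is the reflection of $\tilde\rho_{n,b}$. This proves (i).

\smallskip\noindent
\textbf{The free energy on the curve.} Up to a constant, the first variation of $G_n$ at $\tilde\rho_{n,b}$ is $u_{n,b}-T_n(u_{n,b})=\eta_n(b)\psi$. Hence
\begin{equation}\label{eq:derivative}
\frac d{db}G_n(\tilde\rho_{n,b})=\eta_n(b)\psi'(b).
\end{equation}
At $b=m$, Laplace's principle gives $\calE(\tilde\rho_{n,m})/n\to u_*(m)-V(m)=\frac12\ell(m^2)$, while the interaction term tends to $-\frac12K(m^2)$. Therefore $G_n(\tilde\rho_{n,b})\to f_K(b^2)$ in $C^6$. This proves (ii) for $m>0$.

For $m=0$ these functions are even in $b$. On an even function $H$, differentiation in $q=b^2$ acts by $H'(b)/(2b)=\frac12\int_0^1H''(sb)\,ds$. So convergence in $C^6$ with respect to $b$ implies convergence in $C^3$ with respect to $q$.

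\smallskip\noindent
\textbf{Clusters lie on the curve.} By Proposition~\ref{prop:symmetry}, on the sphere $U_n=u_n(x_1)$, where $u_n(t)=U_n(te_1+\sqrt{1-t^2}\,e_2)$. By Lemma~\ref{lem:potential}, $u_n\to u_*$ in $X$. Thus $\Phi_n(u_n,0,b_n)=0$ for some $b_n\ge0$ with $b_n\to m$, and $\rho_n=\rho_{n,q_n}$ with $q_n=b_n^2$.

If $q_n>0$ and $F_n''(q_n)\ne0$, then $\eta_n'(b_n)\ne0$ by \eqref{eq:derivative}. A solution of $v=DT_n(u_n)v$ belongs to $X$, and $(v,0,\dot b)\in\ker D\Phi_n$ for a suitable $\dot b$. This vector is tangent to the curve, so $\eta_n'(b_n)\dot b=0$. Hence $\dot b=0$ and $v=0$.
\end{proof}

\begin{corollary}\label{cor:local}
Let minimizers $\rho_n$ of $G_n$ form a cluster at $m$. Then, for large $n$, the point $q_n$ minimizes $F_n$ on $J$, and the following hold.
\begin{enumerate}
\item[(a)] If $m=0$ and $f_K'(0)>0$, then $\rho_n=\sigma$.
\item[(b)] If $m>0$ and $f_K''(m^2)>0$, then $\rho_n$ is nondegenerate. Any other cluster of minimizers at $m$ eventually coincides with it.
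\end{enumerate}
\end{corollary}

\begin{proof}
Every $\rho_{n,q}$ is a competitor. On a fixed neighbourhood of $m^2$, we have $F_n'>0$ in case (a) and $F_n''>0$ in case (b).
\end{proof}

\section{Phase transitions}\label{sec:transitions}

\subsection{Position and type of the transition}

\begin{proof}[Proof of Theorem~\ref{th:transition}]
(i) For later use, we allow kernels $W_n\to W$. Write $G_n^g$ for the functional with $K_n=-gW_n$. The first assertion is Proposition~\ref{prop:limit}. We have $G_n^g(\sigma)\to gW(0)/2$, and by \eqref{eq:gc} this equals $\sfP(-gW)$ exactly when $g\le g_c$. So $\limsup\gamma_c/n\le g_c$.

Now let $g<g'<g_c$, and let $\rho_n$ minimize $G_n^g$. The identity
\[
G_n^g=\Bigl(1-\frac g{g'}\Bigr)\frac{\calE}n+\frac g{g'}\,G_n^{g'}
\]
and Proposition~\ref{prop:limit} give $\calE(\rho_n)/n\to0$. By Lemma~\ref{lem:projection}, the rotated states form a cluster at $0$. Since $g<g_\sharp$, we have $f_g'(0)>0$. Corollary~\ref{cor:local}(a) gives $\rho_n=\sigma$, so $\gamma_c\ge gn$ for large $n$.

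(ii) Suppose the transition is continuous for infinitely many $n$. For these $n$, choose a nonuniform minimizer $\rho_n$ at some $\gamma_n\in(\gamma_c,\gamma_c+1)$ with $\|\rho_n-1\|_\infty\le1$. Then $\|M(\rho_n)\|\le2/n$ and $\gamma_n/n\to g_c<g_\sharp$. This contradicts Corollary~\ref{cor:local}(a).

(iii) By monotonicity, $g_c(W)=g_\sharp$. Let $\rho_n$ be any minimizer at $\gamma_c$, and put $K_n=-\gamma_cW/n$. By (i), $K_n\to K=-g_\sharp W$. The hypothesis says that $\sfP(K+g_\sharp\eps z^2)=-K(0)/2$. Proposition~\ref{prop:limit} therefore gives
\[
G_n(\rho_n)-\frac{g_\sharp\eps}2\iint(x\cdot y)^2\,d\rho_n\,d\rho_n\ge-\frac{K(0)}2-o(1).
\]
Since $G_n(\rho_n)=G_n(\sigma)\to-K(0)/2$, the double integral tends to zero. It equals $\operatorname{tr}M(\rho_n)^2$, so after rotation $\rho_n$ is a cluster at $0$.

Testing the hypothesis with Dirac masses gives $f_K(q)-f_K(0)\ge g_\sharp\eps q^2/2$. As $f_K'(0)=0$, it follows that $f_K''(0)>0$. Hence $F_n$ is strictly convex on a fixed neighbourhood of $0$. Both $0$ and $q_n$ minimize it, so $q_n=0$. Thus $\sigma$ is the only minimizer at $\gamma_c$ for large $n$.
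\end{proof}

\begin{remark}[Linear stability]\label{rem:sharp}
Let $\hat W_k$ be the eigenvalue of $W*$ on spherical harmonics of degree $k$. The uniform state loses linear stability at $\gamma_\sharp=1/\sup_{k\ge1}(-\hat W_k)_+$, see \cite{SS}. By Rodrigues' formula, $n\hat W_k$ is the eigenvalue of $W'*$ in degree $k-1$ on $\bbS^{n+1}$. Hence $n\hat W_1\to W'(0)$, $n^2\hat W_2\to W''(0)$ and $\sup_{k\ge3}|\hat W_k|=O(n^{-3})$. In particular, $\gamma_\sharp/n\to g_\sharp$.
\end{remark}

\subsection{The ordered phases}

\begin{proof}[Proof of Theorem~\ref{th:phases}]
Proposition~\ref{prop:cluster} gives $\sfP(-gW)=\min f_g$, and hence \eqref{eq:gc-scalar}. The order parameter of a cluster at $m$ tends to $m^2$, which proves the last assertion of (i).

If the rest of (i) failed, there would be counterexamples with $n\to\infty$ and $\gamma/n\to g\in[g_c,\bar g]$. By Proposition~\ref{prop:cluster}, we may assume that the minimizers involved are clusters. They are axially symmetric by Proposition~\ref{prop:symmetry}. Two of them with equal order parameters are clusters at the same $m$ and have the same $q_n$, so they coincide by Proposition~\ref{prop:reduction}. (For a nematic kernel and $m=0$, evenness gives $q_n=0$.) This is a contradiction.

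For (ii) and (iii) we argue in the same way along sequences with $\gamma/n\to g_0$, using Corollary~\ref{cor:local}. We find that, for small $\delta$ and large $n$, each minimizer with $|\gamma/n-g_0|\le\delta$ has its order parameter close to a minimum point $q_i$ of $f_{g_0}$. By Lemma~\ref{lem:potential}, its interaction energy is close to $W(q_i)/2$. For each $i$ there is at most one such minimizer up to rotation, and it is either $\sigma$ or nondegenerate. This proves (ii).

In (iii), let $q_1<q_2$, so that $W(q_1)>W(q_2)$. If $\rho$ and $\rho'$ are minimizers at $\gamma<\gamma'$, adding the two minimality inequalities gives $\calI(\rho')\le\calI(\rho)$. Let $S_i$ be the set of $\gamma$ in our interval which admit a minimizer of the $i$-th kind. These sets are closed and cover the interval, and no point of $S_2$ is smaller than a point of $S_1$.

The same comparison for $f_g$ shows that its minimum points lie near $q_1$ when $g$ is slightly below $g_0$, and near $q_2$ when $g$ is slightly above $g_0$. By (i), for each such fixed $g$ and large $n$, we have $gn\in S_1\setminus S_2$, respectively $gn\in S_2\setminus S_1$. So $S_1\cap S_2$ consists of exactly one point, and this point is $g_0n+o(n)$.
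\end{proof}

\begin{remark}[Further transitions]
In the variable $s=\ell(q)$ we have $2f_g=s+gW(1-e^{-s})$. The order parameter thus jumps across the straight segments of the convex envelope of $s\mapsto W(1-e^{-s})$. This function can be prescribed freely on a compact interval. By Theorem~\ref{th:phases}(iii), smooth decreasing kernels can therefore have arbitrarily many discontinuous transitions. So the uniqueness in Theorem~\ref{th:transformer} does not follow from attraction alone.
\end{remark}

\section{Examples}

\subsection{Noisy transformers}\label{sec:transformer}

We prove Theorem~\ref{th:transformer} by considering sequences of parameters. When $\beta$ and $\gamma/n$ stay bounded, Section~\ref{sec:reduction} applies. Otherwise, the cluster is much narrower than the kernel and we use a direct estimate.

\begin{proposition}[Bounded parameters]\label{prop:bounded}
Along a sequence with $n\to\infty$ and with $\beta$ and $\gamma/n$ bounded, a nonuniform minimizer is eventually unique up to rotation and nondegenerate.
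\end{proposition}

\begin{proof}
Pass to a subsequence along which the parameters $\beta_n$ and $\gamma_n/n$ converge to $\beta\ge0$ and $g\ge0$. After subtracting constants, the rescaled kernels converge to $K(z)=g\int_0^ze^{\beta s}ds$. If nonuniform minimizers exist, the proof of Theorem~\ref{th:transition}(i) shows that $g>0$. So $-K$ is polar, and we may assume that two given sequences of nonuniform minimizers are clusters at $m$ and $m'$, where $m^2$ and $m'^2$ minimize $f_K$.

The derivative $2f_K'(q)=(1-q)^{-1}-ge^{\beta q}$ has the sign of the strictly convex function
\[
\lambda(q)=\ell(q)-\beta q-\log g .
\]
Hence $f_K$ has at most one local minimum in $(0,1)$, and $f_K''>0$ there. If $m,m'>0$, Corollary~\ref{cor:local}(b) concludes the proof.

Suppose that $m=0$. By Corollary~\ref{cor:local}(a), $f_K'(0)=0$, that is, $g=1$. Since $0$ minimizes $f_K$, we must have $\lambda'(0)=1-\beta\ge0$. Then $\lambda>0$ on $(0,1)$, so $m'=0$ as well. Now $2f_K'''(0)=2-\beta^2>0$. By Proposition~\ref{prop:reduction}(ii), $F_n'$ is strictly convex on a fixed interval $[0,\delta]$. Thus $F_n$ has at most one local minimum in $(0,\delta)$, and $F_n''>0$ there. The claim follows from Proposition~\ref{prop:reduction}(iii).
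\end{proof}

In the remaining regime, $n\ge2$ is arbitrary and we consider sequences along which
\begin{equation}\label{eq:regime}
\beta\to\infty,\qquad\text{or}\qquad\beta\text{ is bounded and }\gamma/n\to\infty .
\end{equation}
We use the notation
\[
d=n-1,\quad r=1-x\cdot y,\quad Q(x,y)=e^{-\beta r},\quad A=\frac{\gamma e^\beta}\beta,\quad\tau=\max(1,\beta),\quad\Lambda=\frac{A\beta}\tau .
\]
The kernel $Q$ is positive definite. With $\|\eta\|^2=\iint Q\,d\eta\,d\eta$, we have $\gamma\calF_\gamma(\rho)=\calE(\rho)-\frac A2\|\rho\|^2$. If $\mathcal L$ is a linear functional built from evaluations, derivatives and averages, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
|\mathcal L(Q*\eta)|^2\le\|\eta\|^2\,\mathcal L_x\mathcal L_yQ .
\end{equation}
Let $\theta=\arccos x_1$ and $B_s=\{1-x_1\le s\}$. For $0<\theta_0\le\pi$ and $0<s\le1$, we have the elementary bounds
\begin{equation}\label{eq:caps}
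\sigma\{\theta\le\theta_0\}\ge(\theta_0/\pi)^d,\qquad\sigma\{\sin^2\theta\le s\}\le s^{d/2},\qquad(s/5)^{d/2}\le\sigma(B_s)\le(2s)^{d/2}.
\end{equation}

After rotation, every minimizer $\rho$ is a nondecreasing function of $x_1$. We recall the polarization argument \cite{BT}. Let $R$ be the reflection in $v^\perp$. Rearrange each pair of values $\rho(x),\rho(Rx)$ so that the larger one lies in $\{x\cdot v>0\}$. This preserves $\calE$, and it strictly increases $\|\rho\|$ unless $\rho-\rho\circ R$ has one sign on that hemisphere. That sign must be the sign of $v\cdot\bar x$, where $\bar x=\int x\,d\rho$. Taking $v=x-y$ gives $\rho(x)\ge\rho(y)$ whenever $\bar x\cdot x\ge\bar x\cdot y$. We orient all minimizers in this way.

\begin{lemma}\label{lem:narrow}
Along a sequence \eqref{eq:regime} with nonuniform minimizers $\rho$, we have $\Lambda/d\to\infty$, and $\tau(1-x_1)\to0$ in probability under $\rho$. If $\beta\to\infty$, then $A\ge(1-o(1))\,d\log\beta$, and the value of $A$ at the transition point is $(1+o(1))\,d\log\beta$.
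\end{lemma}

\begin{proof}
Among all balls of a given radius, the one centred at $e_1$ has the largest mass. So for the concentration statement it suffices to show that $\tau r\to0$ in probability under $\rho\otimes\rho$.

If $\beta$ is bounded, then $\Lambda\ge c\gamma$, and $W_\beta(x\cdot y)-W_\beta(1)$ is comparable to $r$. Comparison with the uniform measure on $B_\eps$ gives $\iint r\,d\rho\,d\rho\le C\eps+C(d/\gamma)\log(5/\eps)$, which proves the claim. From now on, $\beta\to\infty$.

\smallskip\noindent
\textbf{A competitor.} We have $r\le4s$ on $B_s\times B_s$. Hence the uniform measure on $B_{\eps/\beta}$ shows that
\begin{equation}\label{eq:competitor}
\gamma\min\calF_\gamma\le\frac d2\log\frac{5\beta}\eps-\frac A2e^{-4\eps}.
\end{equation}
By \eqref{eq:caps}, $\|\sigma\|^2\le\sigma(B_{1/\sqrt\beta})+e^{-\sqrt\beta}\le2\beta^{-1/4}$. So the transition occurs at some $A\le(1+o(1))\,d\log\beta$.

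\smallskip\noindent
\textbf{Distance from the uniform state.} We claim that
\begin{equation}\label{eq:gap}
A\ge c\,d\log\beta\qquad\text{and}\qquad\|\rho\|\ge c .
\end{equation}
If $A>4d\log\beta$, this follows from \eqref{eq:competitor}. Otherwise, put $\phi=AQ*(\rho-\sigma)$ and $N=A\|\rho-\sigma\|$. Then $\rho\propto e^\phi$, $\int\phi\,d\sigma=0$ and $|\phi|\le N$, so $N>0$. Since $\|\rho-\sigma\|^2=\|\rho\|^2-\|\sigma\|^2$, the inequality $\calF_\gamma(\rho)\le\calF_\gamma(\sigma)$ becomes
\begin{equation}\label{eq:dual}
\log\int e^\phi d\sigma\ge\frac{N^2}{2A}\ge\frac{N^2}{8d\log\beta}.
\end{equation}
As $N\le A\|\rho\|\le A$, the claim follows once we exclude $N=o(d\log\beta)$ along a subsequence. Assume that this happens.

If $n$ is bounded, we use that $Q*$ has norm $\|\sigma\|^2$ on $L^2(\sigma)$. This gives $\int\phi^2d\sigma\le N^2\|\sigma\|^2$. The left side of \eqref{eq:dual} is then at most $N^2e^N\beta^{-1/4}$, which is a contradiction.

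If $n\to\infty$, apply \eqref{eq:CS} to the $\theta$-derivative of the average over a latitude. For $\omega$ uniform on $\bbS^{n-2}$, we obtain
\[
|\partial_\theta\phi|^2\le N^2(\beta+\beta^2)\,\E\,e^{-\beta\sin^2\theta\,(1-\omega_1)}.
\]
Where $\sin^2\theta\ge\beta^{-1/2}$, the expectation is at most $e^{-\beta^{1/4}}+(2\beta^{-1/4})^{(n-2)/2}\le\beta^{-5}$. We may thus write $\phi=\phi_1+\phi_2$, where $\phi_1$ is $(N/\beta)$-Lipschitz, $|\phi_2|\le2N$, and $\phi_2$ is supported on two polar caps of total measure at most $\beta^{-d/4}$. Recall that a mean-zero function on $\bbS^d$ satisfies $\log\int e^Fd\sigma\le\mathrm{Lip}(F)^2/(2d)$, see \cite[Chapter 5]{BGL}. Centring $\phi_1,\phi_2$ and using the Cauchy--Schwarz inequality, we get
\[
\log\int e^\phi d\sigma\le\frac{N^2}{d\beta^2}+4N^2e^{8N}\beta^{-d/4}=o\Bigl(\frac{N^2}{d\log\beta}\Bigr).
\]
This again contradicts \eqref{eq:dual}, and \eqref{eq:gap} is proved. In particular, $\Lambda/d=A/d\to\infty$.

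\smallskip\noindent
\textbf{Concentration.} The second variation at a minimizer gives $A\|F\rho\|^2\le\int F^2d\rho$ for bounded $F$ with $\int Fd\rho=0$. Take for $F$ the centred function $Q*\eta$, where $\eta$ is a probability measure. Since $\int F^2d\rho\le\|\eta\|\,\|F\rho\|$ and $\|\eta\|\le1$, we get $\Var_\rho(Q*\eta)\le1/A$. The choices $\eta=\delta_x$ and $\eta=\rho$ give $\Var_{\rho\otimes\rho}Q\le2/A\to0$.

By \eqref{eq:gap}, along a subsequence $\beta r$ converges in probability to a constant $r_0\in[0,\infty)$. In particular, $x_1\to1$ in probability. Integrating $\nabla x_1\cdot\nabla\rho$ by parts and symmetrizing gives the Kazdan--Warner type identity
\[
d\int x_1\,d\rho=\frac A2\iint(x_1+y_1)\,\beta r\,e^{-\beta r}\,d\rho\,d\rho .
\]
Dividing by $A$ and passing to the limit, we find $r_0e^{-r_0}=0$. So $\beta r\to0$ in probability.

Finally, comparison with $\sigma$ and \eqref{eq:caps} give
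\[
\frac A2\ge\calE(\rho)\ge\rho(B_{1/\beta})\log\frac1{\sigma(B_{1/\beta})}-\log2\ge(1-o(1))\frac d2\log\beta .
\]
Applied just above $\gamma_c$, this also gives the lower bound for the transition point.
\end{proof}

\begin{proposition}[Narrow clusters]\label{prop:narrow}
Along a sequence \eqref{eq:regime}, a nonuniform minimizer is eventually unique up to rotation and nondegenerate.
\end{proposition}

\begin{proof}
Let $\rho_0,\rho_1$ be nonuniform minimizers. For $s\in[0,1]$, put $u_s=AQ*((1-s)\rho_0+s\rho_1)$ and let $\pi_s$ be the probability density proportional to $e^{u_s}$. Then $\pi_0=\rho_0$ and $\pi_1=\rho_1$. Let $B=B_{1/(32\tau)}$. All estimates below are uniform in $s$.

\smallskip\noindent
\textbf{Inside $B$.} Let $x$ move along a unit-speed geodesic and put $z=x\cdot y$. Then $\ddot Q=\beta Q(\beta\dot z^2-z)$ and $\dot z^2\le2r$. So $-\beta\le\ddot Q\le2\beta$ everywhere, and $\ddot Q\le-\beta/2$ for $x,y\in B$. Since $\rho_i(B)\to1$, we get $\nabla^2u_s\le-A\beta/3$ on the convex cap $B$. Hence \eqref{eq:BE} holds for $\pi_s(\,\cdot\,|B)$ with $\kappa=A\beta/3$.

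By symmetry $\nabla u_s(e_1)=0$, so $\partial_\theta u_s\le-A\beta\theta/3$ on $B$. The field $e^{u_s}\theta\,\partial_\theta$ has positive flux through $\partial B$, and $\divr(\theta\,\partial_\theta)\le d$. Therefore
\begin{equation}\label{eq:moment}
\int\theta^2\,d\pi_s(\,\cdot\,|B)\le\frac{3d}{A\beta}.
\end{equation}

\smallskip\noindent
\textbf{Outside $B$.} We have $A|Q(x,y)-Q(x,e_1)|\le C\Lambda\min(1,\sqrt\tau\,|y-e_1|)$. By Lemma~\ref{lem:narrow}, uniformly on the sphere,
\[
u_s-u_s(e_1)=-\Lambda\zeta+o(\Lambda),\qquad\zeta(x)=\frac\tau\beta\bigl(1-e^{-\beta(1-x_1)}\bigr).
\]
Also $u_s\ge u_s(e_1)-A\beta\theta^2/2$. Integrating over $\{\theta^2\le d/(A\beta)\}$ and using $\Lambda/d\to\infty$, we obtain
\[
\int e^{u_s-u_s(e_1)}d\sigma\ge\Bigl(\frac{cd}{\Lambda\tau}\Bigr)^{d/2}=\tau^{-d/2}e^{-o(\Lambda)}.
\]
Thus every set $E$ satisfies $\pi_s(E)\le\tau^{d/2}\sigma(E)\exp(-\Lambda\inf_E\zeta+o(\Lambda))$. Outside $B$ we have $\zeta\ge1/64$. If $\beta$ is bounded, this gives
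\begin{equation}\label{eq:outside}
\pi_s(B^c)\le e^{-c\Lambda}.
\end{equation}
If $\beta\to\infty$, the same argument handles $B_{2/\beta}\setminus B$, because $\tau^{d/2}\sigma(B_{2/\beta})\le2^d$. Outside $B_{2/\beta}$ we have $\zeta>4/5$, while $\tau^{d/2}\le e^{(1/2+o(1))\Lambda}$ by Lemma~\ref{lem:narrow}. So \eqref{eq:outside} holds in both cases.

\smallskip\noindent
\textbf{Conclusion.} Let $\eta$ be a signed density depending only on $x_1$, and put $\phi=Q*\eta$. By \eqref{eq:CS},
\[
|\nabla^2\phi|^2\le(\beta+3\beta^2)\|\eta\|^2\le4\beta\tau\|\eta\|^2,\qquad(\osc\phi)^2\le\frac{4\beta}\tau\|\eta\|^2 .
\]
Since $\nabla\phi(e_1)=0$, we have $|\nabla\phi|^2\le4\beta\tau\theta^2\|\eta\|^2$. Combining \eqref{eq:BE}, \eqref{eq:moment} and \eqref{eq:outside} gives
\begin{equation}\label{eq:contraction}
A\Var_{\pi_s}\phi\le\Bigl(\frac{36\,d}\Lambda+4\Lambda e^{-c\Lambda}\Bigr)\|\eta\|^2\le\frac12\|\eta\|^2 .
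\end{equation}
For $\eta=\rho_1-\rho_0$, differentiating $\int\phi\,d\pi_s$ in $s$ yields
\[
\|\eta\|^2=\int\phi\,d\pi_1-\int\phi\,d\pi_0=A\int_0^1\Var_{\pi_s}\phi\,ds .
\]
By \eqref{eq:contraction}, $\|\eta\|=0$. Hence $u_0=u_1$ and $\rho_0=\rho_1$.

Finally, a solution of the linearized equation has the form $v=AQ*\eta$, where $\eta=(v-\int v\,d\rho_0)\rho_0$. Then $\|\eta\|^2=A\Var_{\rho_0}(Q*\eta)$, and \eqref{eq:contraction} gives $v=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:transformer}]
Every sequence with $n+\beta+\gamma\to\infty$ has a subsequence covered by Proposition~\ref{prop:bounded} or by Proposition~\ref{prop:narrow}. This proves (i), together with nondegeneracy, and hence (ii).

By \eqref{eq:gc-scalar}, the infimum in (iii) is $g_c(W_\beta)$. Its logarithm is $1$-Lipschitz in $\beta$, because $(e^{\beta q}-1)/\beta=\int_0^qe^{\beta s}ds$. For bounded $\beta$, (iii) therefore follows from the proof of Theorem~\ref{th:transition}(i).

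For $\beta\to\infty$, Lemma~\ref{lem:narrow} gives $\gamma_c\sim d\,\beta e^{-\beta}\log\beta$. With $q=1-s/\beta$, the quotient in (iii) equals
\[
\beta e^{-\beta}\,\frac{\log(\beta/s)}{e^{-s}-e^{-\beta}}.
\]
For large $\beta$, it is at least $\beta e^{-\beta}\log\beta$ when $s\le\beta/2$, and at least $e^{-\beta/2}$ when $s\ge\beta/2$. Small fixed values of $s$ give the matching upper bound. Thus $g_c(W_\beta)\sim\beta e^{-\beta}\log\beta$.
\end{proof}

\begin{remark}[Shape of the cluster]
For fixed $\beta$ and $\gamma/n\to g>g_c(W_\beta)$, the scalar product of two independent tokens converges in probability to the largest root $q\in(0,1)$ of $g(1-q)e^{\beta q}=1$. We have $g_c(W_\beta)=g_\sharp=1$ exactly when $\beta\le1$.
\end{remark}

\subsection{Onsager model}

The kernel $W(z)=\sqrt{1-z^2}$ is admissible and nematic. Its transition was shown to be discontinuous in \cite{SS}. We find that it occurs on a smaller scale than the first bifurcation.

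\begin{proposition}
For the Onsager kernel, $\gamma_\sharp/n^2\to1$, whereas
\[
\frac{\gamma_c}n\to\min_{0<q<1}\frac{-\log(1-q)}{1-\sqrt{1-q^2}}\approx4.006 .
\]
For every $\bar g$ and all large $n$, the minimizer is unique up to rotation for $\gamma_c<\gamma\le\bar gn$.
\end{proposition}

\begin{proof}
The limits follow from Remark~\ref{rem:sharp}, Theorem~\ref{th:transition} and \eqref{eq:gc-scalar}. The function $-(1-q)W'(q)=q\sqrt{(1-q)/(1+q)}$ is strictly log-concave. So $f_g$ has at most one local minimum in $(0,1)$, and it is nondegenerate. Moreover, $f_g'(0)=1/2$. Apply Theorem~\ref{th:phases}(iii) at $g_c$ and Theorem~\ref{th:phases}(ii) at every $g_0\in(g_c,\bar g]$.
\end{proof}

\subsection{Opinion dynamics}

The kernel $W(z)=-(1+z)^p$, $p>0$, was proposed in \cite{SS} as a spherical Hegselmann--Krause model. It is admissible and polar, and $g_\sharp=1/p$.

\begin{proposition}
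For fixed $p$ and all large $n$, the transition is continuous if $p<2$ and discontinuous if $p>2$.
\end{proposition}

\begin{proof}
Put $H(q)=p\,\ell(q)-(1+q)^p+1$. Then $H(0)=H'(0)=0$ and $H''(0)=p(2-p)$. If $p>2$, then $H$ takes negative values, so $g_c<g_\sharp$ by \eqref{eq:gc-scalar}.

If $p<2$, then $(1-q)(1+q)^{p-1}<1$ on $(0,1)$, so $H'>0$ there. Since also $H''(0)>0$, we have $H\ge\eps q^2$ for some $\eps>0$. The kernel $W-\eps z^2$ is again polar, and \eqref{eq:gc-scalar} gives $g_c(W-\eps z^2)=g_\sharp$. Both claims now follow from Theorem~\ref{th:transition}.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:laplace}}\label{app:laplace}

In case (N) all functions are even, and we restrict the integrals to $t>0$. The evaluation map $(u,t)\mapsto u^{(j)}(t)$ is of class $C^{10-j}$ on $X\times\operatorname{int}I$. Hence $a$ is $C^9$ near $u_*$. Write
\[
V_u(a(u))-V_u(t)=\tfrac12(t-a(u))^2H(u,t),\qquad H(u,t)=-2\int_0^1(1-s)\,V_u''\bigl(a(u)+s(t-a(u))\bigr)ds .
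\]
The function $H$ is $C^8$ and positive near $(u_*,m)$. So $y=(t-a(u))\sqrt{H(u,t)}$ has a $C^8$ inverse $t=\vartheta(u,y)$ near $(u_*,0)$. Its derivatives are bounded on a sufficiently small neighbourhood.

Let $w(t)=(1-t^2)^{-3/2}$. Let $\chi_0$ be a smooth cutoff which equals one near $m$ and is supported inside this chart for all $u$ in a small ball. For $F\in X$,
\[
\sqrt n\int Fw\,e^{n(V_u-V_u(a(u)))}dt=\int(\chi_0Fw)(\vartheta(u,y))\,\partial_y\vartheta(u,y)\,\sqrt n\,e^{-ny^2/2}dy+R_n(u,F).
\]
By Lemma~\ref{lem:V}, after shrinking the ball we have $V_u-V_u(a(u))\le-c$ wherever $\chi_0\ne1$. The factor $we^{3V_u}$ is bounded, and each derivative in $u$ produces at most a factor $Cn$. So $R_n$ and its derivatives in $u$ up to order six are $O(n^7e^{-cn})\|F\|_X$.

In the first term, the Gaussian weight does not depend on $u$. Its derivatives in $u$ up to order six are therefore bounded by $C\|F\|_X$. Its value is
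\[
\sqrt{2\pi}\,F(a(u))\,w(a(u))\,\partial_y\vartheta(u,0)+O(n^{-1/2})\|F\|_X .
\]
Now divide by the same expression with $F=1$, which is bounded away from zero. The maps $u\mapsto\mu_{n,u}-\delta_{a(u)}\in X^*$ are thus bounded in $C^6$ and tend to zero uniformly. The interpolation inequality for derivatives along line segments, followed by polarization, gives convergence in $C^5$ on a smaller ball.\qed

\end{document}
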